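# Strong solutions of implicit evolution variational inequalities without range conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanwani, Brogliato and Prieur proved well-posedness of $\dot x=f(t,x)-G\lambda$, $\lambda\in N_{S(t)}(Hx-J\lambda)$, under two range conditions. We remove both conditions, and obtain absolutely continuous solutions, whenever $\operatorname{rank}J=\operatorname{rank}(J+J^\top)$. This includes every symmetric positive semidefinite $J$. For compact moving sets we determine exactly which matrices $J$ allow the conditions to be removed. The main tool is an existence theorem for time-dependent angle-bounded maximal monotone operators on $\mathbb R^n$. It needs neither a bound on the minimal section nor an interior point of the domain.

## 1. Known results and new results

Let $I=[0,T]$, and let $S(t)\subset\mathbb R^m$ be nonempty, closed and convex. Given matrices $G\in\mathbb R^{n\times m}$, $H\in\mathbb R^{m\times n}$ and $J\in\mathbb R^{m\times m}$, consider

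$$\dot x=f(t,x)-G\lambda,\qquad \lambda\in N_{S(t)}(Hx-J\lambda).\tag{1}$$

This is the system of [TBP], with $\lambda=-\eta$. A *solution* is an absolutely continuous (AC) function $x:I\to\mathbb R^n$ such that, for almost every $t$, some $\lambda$ satisfies (1). Put

$$\Phi_t=(N_{S(t)}^{-1}+J)^{-1},\qquad D(t)=\operatorname{dom}\Phi_t,\qquad C(t)=\overline{H^{-1}D(t)} .$$

The second relation in (1) says that $\lambda\in\Phi_t(Hx)$.

We call (1) *well posed* if every $x_0\in C(0)$ is the initial value of exactly one solution, this solution satisfies $x(t)\in C(t)$ for all $t$, and it depends Lipschitz continuously on $x_0$ in the uniform norm. A moving set $X(t)$ is *AC* if $d_{\rm Haus}(X(t),X(s))\le|\mu(t)-\mu(s)|$ for an AC function $\mu$, which we may take nondecreasing.

### Known results

The hypotheses of [TBP] are the following, except that there $k$ is essentially bounded.

- **(A1)** $J$ is positive semidefinite (not necessarily symmetric), and $\ker(J+J^\top)\subset\ker(PG-H^\top)$ for some symmetric positive definite $P$.
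- **(A2)** $f(\cdot,x)$ is integrable for each $x$, and $f(t,\cdot)$ is $k(t)$-Lipschitz with $k\in L^1(I)$.
- **(A3)** $\operatorname{rge}H\cap\operatorname{ri}D(t)\ne\emptyset$ for all $t$.
- **(A4)** Every nonempty set $\Phi_t(Hx)$ meets $\operatorname{rge}(J+J^\top)$.
- **(A5)** $\operatorname{rge}J\subset\operatorname{rge}H$, and $S(t)\cap\operatorname{rge}H$ is AC.

Theorem 1 of [TBP] gives a unique weak solution under (A1)–(A5). Le [Le] obtained strong solutions and allowed state-dependent sets. He keeps both (A4) and the inclusion $\operatorname{rge}J\subset\operatorname{rge}H$. Sufficient conditions for time-varying cone complementarity systems are given in [PBM].

For the underlying inclusion $\dot x\in-A(t)x+g(t)$, with $A(t)$ maximal monotone, the general existence theorems use one of two extra hypotheses.

- Vladimirov [V] requires the domains to have nonempty interior.
- Kunze and Monteiro Marques [KM] require a linear growth bound on the least-norm element $A^0(t)x$ of $A(t)x$. Camlibel, Iannelli and Tanwani [CIT] weaken the regularity in time and treat passive linear systems, but keep a bound on $A^0$. The growth bound is still assumed in the 2026 paper [JT].

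### New results

**Theorem 1.** Assume (A1)–(A3), and suppose that $S(t)\cap(\operatorname{rge}H+\operatorname{rge}J)$ is AC. Then (1) is well posed in each of the following cases:

- **(a)** $\operatorname{rank}J=\operatorname{rank}(J+J^\top)$;
- **(b)** $\operatorname{rank}J\ge m-1$, and no $S(t)$ contains a line.

Conversely, let $J$ be any positive semidefinite matrix satisfying neither rank condition. Take $G=H=\mathrm{Id}$ and $f=0$. Then there are a Lipschitz compact convex moving set $S(t)$ on $[0,1]$ and a point $x_0\in D(0)$ for which (1) has no solution, although (A1)–(A3) and (A5) hold.

So, for compact sets, (A4) can be deleted if and only if $J$ satisfies one of the two rank conditions.

The positive part follows from a more general statement, which covers every $J$. Let $L(t)$ be the subspace parallel to the affine hull of $D(t)$.

- **(A5′)** There is a subspace $E\supset\operatorname{rge}H+\operatorname{rge}J$ such that $S(t)\cap E$ is AC and $Z=(L(t)\cap E)+\operatorname{rge}H$ does not depend on $t$.

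Hypothesis (A5) is the special case $E=Z=\operatorname{rge}H$.

**Theorem 2.** Under (A1)–(A3) and (A5′), system (1) is well posed if one of the following holds:

- **(i)** $\operatorname{rank}J=\operatorname{rank}(J+J^\top)$;
- **(ii)** $\max_t\dim C(t)-\min_t\dim C(t)\le1$;
- **(iii)** (A4).

In particular, (A1)–(A3) suffice for arbitrary $J$ if $S$ is AC and every $S(t)$ has nonempty interior, or if $S(t)=S_0+h(t)$ with $h$ AC.

Case (iii) contains the theorem of [TBP].

Both theorems rest on an abstract result. Following [BB], a monotone operator $A$ is *$\sigma$-angle-bounded* if

$$\langle\xi_3-\xi_2,x_1-x_3\rangle\le\sigma\langle\xi_1-\xi_2,x_1-x_2\rangle\quad\text{whenever }\xi_i\in Ax_i .\tag{2}$$

Subdifferentials of convex functions satisfy (2) with $\sigma=1$.

**Theorem 3.** Let $A(t)$, $t\in I$, be maximal monotone operators on $\mathbb R^n$, and put $C(t)=\overline{\operatorname{dom}A(t)}$. Suppose there is a nondecreasing AC function $\mu$ such that

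$$\langle\xi-\zeta,y-x\rangle\le(1+|x|+|y|)(1+|\xi|+|\zeta|)\,|\mu(t)-\mu(s)|\tag{V}$$

for all $\xi\in A(t)x$ and $\zeta\in A(s)y$. Assume one of the following:

- **(i)** all $A(t)$ are $\sigma$-angle-bounded with the same $\sigma$;
- **(ii)** $\max_t\dim C(t)-\min_t\dim C(t)\le1$;
- **(iii)** $A^0(t)x$ is bounded on bounded subsets of $\{(t,x):x\in\operatorname{dom}A(t)\}$.

Then for every $g\in L^1(I;\mathbb R^n)$ and $x_0\in C(0)$ there is a unique AC function $x$ with $x(0)=x_0$ and $\dot x\in-A(t)x+g$ almost everywhere. It satisfies $x(t)\in C(t)$ for all $t$.

Condition (V) is a weighted weakening of absolute continuity in Vladimirov's pseudo-distance. Case (iii) is essentially known [KM] and costs only one line below. Case (ii) relaxes Vladimirov's interior condition, and the number $1$ in it cannot be replaced by $2$. To my knowledge, cases (i) and (ii) and the classification in Theorem 1 are new. We do not treat infinite dimensions, state-dependent sets, or the weaker time regularity of [CIT].

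**Example.** Take $G=H=\mathrm{Id}$, $J=\operatorname{diag}(1,0)$ and $S=\{v:v_2\ge v_1^2\}$. This is the example given in [TBP] where (A4) fails. At $x=(1,r)$, $0<r\le1$, the only multiplier is
$$\lambda=(1-\sqrt r)\Bigl(1,-\frac1{2\sqrt r}\Bigr),$$
and at $(1,0)$ there is none. So no growth bound holds. Theorem 1 nevertheless applies, to this $S$ and to every other AC moving set.

The example also shows why (1) is required only almost everywhere. The curve $x(t)=(1,|t-1|)$ solves (1) on $[0,2]$ with $f=\dot x+\lambda\in L^1$, and it has no multiplier at $t=1$. When $H^{-1}D(t)$ is closed, as it is under (A4), the property $x(t)\in C(t)$ gives a multiplier at every time.

**Method.** We show that an orbit of a frozen operator $A(s)$ stays in a uniformly pointed cone, up to an error linear in time. An approximate version of this property bounds length, and it passes to approximate solutions of the time-dependent problem. This replaces the pointwise velocity bound that (A4) provides.

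## 2. Preliminaries

We use these standard facts about a maximal monotone operator $A$ on $\mathbb R^n$. See [B, Chapter II, in particular Proposition 2.7; Theorems 3.1 and 3.3; Proposition 3.8].

- **(F1)** The set $\overline{\operatorname{dom}A}$ is convex, and $\mathrm{Id}+\tau A$ is onto for $\tau>0$.
- **(F2)** Each point of $\overline{\operatorname{dom}A}$ is the initial value of a unique curve $u$, AC on compact subintervals of $[0,\infty)$, with $-\dot u\in Au$ almost everywhere. We call $u$ an *orbit*. The distance between two orbits is nonincreasing. If $u(0)=y\in\operatorname{dom}A$, then $u$ is $|A^0y|$-Lipschitz and $u(h)=y-hA^0y+o(h)$.
- **(F3)** If $x\in\overline{\operatorname{dom}A}$ and $\langle\xi-A^0y,x-y\rangle\ge0$ for all $y\in\operatorname{dom}A$, then $\xi\in Ax$.

We write $P_V$ for the orthogonal projection onto a subspace $V$.

**Lemma 4.** Assume (V).

1. If $\zeta\in A(s)y$, there are $\zeta_t\in A(t)y_t$ with $(y_t,\zeta_t)\to(y,\zeta)$ as $t\to s$.
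2. If $y\in C(s)$ and $\delta=|\mu(t)-\mu(s)|\le\frac12$, then $\operatorname{dist}(y,C(t))\le4(1+|y|)\delta$.
3. There is a constant $K$ such that every $C(s)$ contains a point of norm at most $K$, and every orbit $u$ of every $A(s)$ satisfies $|u|\le|u(0)|+K$ on $[0,T]$.

*Proof.* Let $\zeta\in A(s)y$, $\delta\le\frac12$ and $\tau>0$. By (F1), choose $\xi\in A(t)x$ with $x+\tau\xi=y+\tau\zeta$. Put $r=|x-y|$, $a=1+2|y|$ and $b=1+2|\zeta|$. Then (V) gives $r^2\le\delta(a+r)(\tau b+r)$, so
$$r\le2\delta(a+\tau b)+\sqrt{2\delta\tau ab}.$$
Taking $\tau=1$ proves part 1. Letting $\tau\to0$ proves part 2 on $\operatorname{dom}A(s)$, hence on its closure.

By part 1 and compactness of $I$, there are pairs $\zeta_s\in A(s)y_s$ bounded independently of $s$. Monotonicity gives $|u(t)-y_s|\le|u(0)-y_s|+t|\zeta_s|$, which proves part 3. ∎

The next lemma is a version, with an error term, of the mean-width argument for self-contracted curves [MP, DDDL].

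**Lemma 5.** Let $z:[a,b]\to\mathbb R^n$ be right-continuous and of bounded variation. Let $\nu$ be right-continuous and nondecreasing, and let $0<\gamma\le1$. Suppose that for every $s\in[a,b)$ there is a vector $e_s$ with $|e_s|\le1$ and

$$\gamma|z(t)-z(s)|\le\langle e_s,z(t)-z(s)\rangle+\nu(t)-\nu(s)\qquad(s\le t\le b).$$

Then the almost everywhere derivative of $z$ satisfies

$$\int_a^b|\dot z|\le\kappa\bigl(\operatorname{diam}z([a,b])+\nu(b)-\nu(a)\bigr),\qquad\kappa=(4/\gamma)^{n+1}.$$

*Proof.* For $|\theta|\le2$ put $g_\theta=\langle\theta,z\rangle-\nu$ and $\bar g_\theta(s)=\sup_{[s,b]}g_\theta$. By right-continuity, the set $F=\{(\theta,s):\bar g_\theta(s)=g_\theta(s)\}$ is Borel. At times where $z$ and $\nu$ are differentiable, define
$$h(\theta,s)=-\mathbf 1_F(\theta,s)\,\dot g_\theta(s)\ge0.$$

Fix $\theta$. The function $\bar g_\theta-g_\theta$ is nonnegative, so its derivative vanishes at almost every one of its zeros. Since $\bar g_\theta$ is nonincreasing,

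$$\int_a^bh(\theta,s)\,ds\le\bar g_\theta(a)-\bar g_\theta(b)\le2\operatorname{diam}z([a,b])+\nu(b)-\nu(a).$$

Now fix $s$. If $|\theta+e_s|\le\gamma/2$, the hypothesis gives $g_\theta(t)-g_\theta(s)\le-\frac\gamma2|z(t)-z(s)|$ for all $t\ge s$. Hence $(\theta,s)\in F$ and $h(\theta,s)\ge\frac\gamma2|\dot z(s)|$. These $\theta$ occupy the fraction $(\gamma/4)^n$ of the ball of radius $2$. Average over $\theta$ and apply Tonelli's theorem. ∎

## 3. Frozen orbits lie in cones

**Proposition 6.** Let $A$ be maximal monotone and $\sigma$-angle-bounded on $\mathbb R^n$. Put $\beta=16(1+\sigma)$ and $\gamma=(1+2\beta)^{-n-1}$. For every orbit $u$ there is a unit vector $e$ with

$$\langle e,u(t)-u(0)\rangle\ge\gamma|u(t)-u(0)|\qquad(t\ge0).$$

*Proof.* We may assume that $u$ is not constant. Write $\xi=-\dot u$ and $q(t)=u(t)-u(0)$.

*Step 1: the diameter is controlled by the chord.* Fix $t>0$, and put $d=\operatorname{diam}u([0,t])$ and $\Delta=|q(t)|$. We claim that

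$$d\le\beta\Delta.\tag{3}$$

Let $g(r,r')=\langle\xi(r)-\xi(r'),u(r)-u(r')\rangle$, and let $\bar u$ be the mean of $u$ on $[0,t]$. Then

$$\int_0^t\!\!\int_0^tg=2t\int_0^t\langle\xi,u-\bar u\rangle=t\bigl(|u(0)-\bar u|^2-|u(t)-\bar u|^2\bigr)\le2td\Delta.$$

So there is $r_1\in[0,t]$ with $\xi(r_1)\in Au(r_1)$ and $\int_0^tg(r_1,r')\,dr'\le2d\Delta$.

Put $\varphi(r)=\frac12|u(r)-u(r_1)|^2$. By (2), for almost all $r$ and $r'$,

$$\dot\varphi(r)=\langle\xi(r),u(r_1)-u(r)\rangle\le\langle\xi(r'),u(r_1)-u(r)\rangle+\sigma g(r_1,r').$$

Averaging over $r'$ gives $\dot\varphi\le B/t$, where $B=(1+2\sigma)d\Delta$. Hence $\varphi(r)\le B(r-r_1)/t$ for $r\ge r_1$. Also $\varphi(0)\le\varphi(t)+d\Delta$, so for $r\le r_1$,
$$\varphi(r)\le\varphi(0)+Br_1/t\le B+d\Delta.$$
Therefore $d^2/8\le\max\varphi\le2(1+\sigma)d\Delta$, which is (3).

*Step 2: a direction for each time.* Suppose $q(t)\neq0$. We find a unit vector $p_t$ with

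$$\langle p_t,q(r)\rangle\ge0\quad(0\le r\le t),\qquad\langle p_t,q(t)\rangle\ge\frac{|q(t)|}{2\beta}.\tag{4}$$

Put $\tau=2\beta^2t$. By (F1) there is $p$ with $-p/\tau\in A(u(0)+p)$. Monotonicity gives

$$\frac d{dr}|q-p|^2\le\frac2\tau\langle p,q-p\rangle\le\frac{|q|^2-|p|^2}\tau .$$

Integrate over $[0,r]$, where $r\le t$. By (3), $|q|\le\beta|q(r)|$ on this interval, so

$$2\langle p,q(r)\rangle\ge\tfrac12|q(r)|^2+\frac r\tau|p|^2 .$$

At $r=t$ the right side is positive and at least $|p||q(t)|/\beta$. Thus $p\ne0$, and $p_t=p/|p|$ satisfies (4).

*Step 3: one direction for all times.* Let $w$ lie in the convex hull of the unit vectors $q(t)/|q(t)|$. By Carathéodory's theorem, it is a convex combination
$$w=\sum_{i=0}^n\alpha_i\frac{q(t_i)}{|q(t_i)|},\qquad t_0\le\dots\le t_n.$$
Taking the inner product with $p_{t_i}$ gives
$$|w|\ge\frac{\alpha_i}{2\beta}-\sum_{j>i}\alpha_j.$$
So the numbers $b_i=|w|+\sum_{j\ge i}\alpha_j$ satisfy $b_i\le(1+2\beta)b_{i+1}$. Since $b_0\ge1$ and $b_{n+1}=|w|$, we get $|w|\ge\gamma$.

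Let $w_0$ be the point of the closed convex hull nearest to the origin. Then $e=w_0/|w_0|$ satisfies $\langle e,w\rangle\ge|w_0|\ge\gamma$ on that hull. ∎

Lemma 5 and (3) now show that every arc of such an orbit has length at most $c(n,\sigma)$ times its chord. This extends the length bound for convex gradient flows [MP, DDDL] to angle-bounded operators.

**Proposition 7.** Under the hypotheses of Theorem 3, for every $R$ there are $\gamma\in(0,1]$ and $M\ge0$ with the following property. For every orbit $u$ of any $A(s)$ with $|u(0)|\le R$, there is a vector $e$ with $|e|\le1$ and

$$\gamma|u(t)-u(0)|\le\langle e,u(t)-u(0)\rangle+Mt\qquad(0\le t\le T).\tag{5}$$

*Proof.* Case (i) is Proposition 6. In case (iii), these orbits are uniformly Lipschitz by (F2) and density, so we take $e=0$.

In case (ii), let $j=\min_s\dim C(s)$. By compactness it suffices to treat $s$ near a given $s_0$. Choose $j+1$ affinely independent points of $\operatorname{dom}A(s_0)$. Lemma 4(1) gives, for $s$ near $s_0$, uniformly bounded pairs $\zeta_i\in A(s)y_i$, $0\le i\le j$, with the $y_i$ close to these points. Let $\bar y$ be the barycentre of the $y_i$, and let $V$ be the $j$-dimensional subspace parallel to their affine hull. Their simplex contains the ball of radius $\rho$ about $\bar y$ in $\bar y+V$, with $\rho>0$ independent of $s$.

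Put $\xi=-\dot u$, $q=u-u(0)$ and $h(t)=\int_0^t|P_V\dot u|$. By monotonicity and Lemma 4(3),
$$\langle\xi,y_i-u\rangle\le\langle\zeta_i,y_i-u\rangle\le M_0$$
for a uniform constant $M_0$. Taking convex combinations gives $\rho|P_V\xi|\le M_0+\langle\xi,u-\bar y\rangle$. Integrating,

$$\rho h(t)\le M_0t+\langle\bar y-u(0),q(t)\rangle .\tag{6}$$

The subspace parallel to $C(s)$ is $V+\mathbb R\mathbf n$, where $\mathbf n\perp V$ is a unit vector or zero. Put $\psi=\langle\mathbf n,q\rangle$. We claim that either $\psi\le h$ throughout $[0,T]$, or $\psi\ge-h$ throughout $[0,T]$.

Otherwise the AC functions $\psi-h$ and $-\psi-h$, which vanish at $0$, both take positive values. Each is then positive with positive derivative on a set of positive measure. Choose such times $r_1$ and $r_2$, respectively, at which the inclusion holds and $\dot h=|P_V\dot u|$. With subscripts for values at these times,

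$$\langle\dot u_1-\dot u_2,u_1-u_2\rangle\ge(\dot\psi_1-\dot\psi_2)(\psi_1-\psi_2)-(\dot h_1+\dot h_2)(h_1+h_2)>0 .$$

This contradicts monotonicity and proves the claim.

After changing the sign of $\mathbf n$ if necessary, $\psi\ge-h$. Then (6) gives

$$|q|\le|\psi|+h\le\psi+3h\le\Bigl\langle\mathbf n+\tfrac3\rho(\bar y-u(0)),q\Bigr\rangle+\tfrac{3M_0}\rho t .$$

Dividing by a sufficiently large uniform constant yields (5). ∎

## 4. Proof of Theorem 3

By monotonicity, the distance between two solutions is nonincreasing. This gives uniqueness.

We may assume $g=0$. Indeed, subtract $w(t)=\int_0^tg$ from the unknown. The operators $A(t)(\cdot+w(t))$ satisfy (V) with $\mu$ replaced by a constant multiple of $\mu+\int_0^t|g|$, and conditions (i)–(iii) are preserved.

It suffices to prove the following local statement.

> For every $R_0$ there is $\delta\in(0,\frac12]$ such that a solution exists on $[a,b]\subset I$ whenever $\mu(b)-\mu(a)\le\delta$ and the initial value $x_a\in C(a)$ satisfies $|x_a|\le R_0$.

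To see this, take $R_0=K$ from Lemma 4. Then $I$ splits into finitely many intervals, each carrying a solution. Comparison with these bounds any solution from $x_0$, independently of its interval of existence. Applying the local statement finitely many times, with this bound as $R_0$, reaches $T$.

### Step 1: approximation

We use a variant of Moreau's catching-up scheme [M]. Take a partition $a=t_0<\dots<t_N=b$, and set $z(a)=x_a$. On $[t_i,t_{i+1})$ let $z$ follow the orbit of $A(t_i)$ from $z(t_i)$. Let $z(t_{i+1})$ be the projection of $z(t_{i+1}-)$ onto $C(t_{i+1})$.

Let $\vartheta(t)$ be the largest $t_i\le t$, and put
$$\hat\mu=\mu\circ\vartheta,\qquad\ell(t)=t-a+\operatorname{Var}_{[a,t]}z .$$
The functions $z,\hat\mu,\ell$ are right-continuous and of bounded variation, and $z(t)\in C(\vartheta(t))$.

In Steps 2 and 3 suppose that $|z|\le R$ on some $[a,b']\subset[a,b]$. Constants $c$ may depend on $R$ and on the family $A$, but not on $\delta$, the interval or the partition.

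### Step 2: comparison with frozen orbits

Let $u$ be an orbit of $A(r)$, with $r\in[a,b]$ and $|u(0)|\le R$. For $a\le s<t\le b'$ put $\omega=\sup_{[s,t]}|\hat\mu-\mu(r)|$. Then

$$|z(t)-u(t-s)|^2\le|z(s)-u(0)|^2+c\,\omega\bigl(\ell(t)-\ell(s)+\operatorname{Var}_{[0,t-s]}u\bigr).\tag{7}$$

Indeed, between jumps, (V) and Lemma 4(3) bound the derivative of the squared distance by $c\omega(1+|\dot z|+|\dot u|)$. At a jump from $z^-$ to $z^+$ at time $t_i$, let $y=u(t_i-s)$, and let $y'$ be its projection onto $C(t_i)$. The projection inequality and Lemma 4(2) give

$$|z^+-y|^2-|z^--y|^2\le2\langle z^+-z^-,z^+-y\rangle\le2\langle z^+-z^-,y'-y\rangle\le c\omega|z^+-z^-| .$$

Adding these contributions proves (7).

### Step 3: a length bound

Take $\gamma,M$ from Proposition 7 for the radius $R+K$, and $\kappa$ from Lemma 5. For $u$ as in Step 2, apply (5) to its time shifts. Lemma 5 gives

$$\operatorname{Var}_{[0,h]}u\le\kappa\bigl(\operatorname{diam}u([0,h])+Mh\bigr)\qquad(h\le T).\tag{8}$$

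Fix $s\in[a,b')$, and let $u$ be the orbit of $A(\vartheta(s))$ from $z(s)$. For $t\in(s,b']$, write $\Delta$ for increments from $s$ to $t$, and put
$$Q=\sup_{r\in[s,t]}|z(r)-u(r-s)|.$$
Then $\operatorname{diam}u([0,t-s])\le\Delta\ell+2Q$. So (7) and (8) give $Q^2\le c\,\Delta\hat\mu\,(\Delta\ell+Q)$. Hence, for every $\varepsilon>0$,
$$Q\le\varepsilon\,\Delta\ell+c_\varepsilon\,\Delta\hat\mu .$$

Let $e_s$ be the vector that (5) provides for $u$. It does not depend on $t$, and
$$\gamma|\Delta z|\le\langle e_s,\Delta z\rangle+M(t-s)+2Q .$$
Thus Lemma 5 applies to $z$ with $\nu(t)=Mt+2\varepsilon\ell(t)+2c_\varepsilon\hat\mu(t)$. By Lemma 4(2), the jumps of $z$ have total size at most $2(1+R)$. Therefore

$$\ell(b')\le T+2(1+R)+\kappa\bigl(2R+MT+2\varepsilon\ell(b')+c_\varepsilon\bigr).$$

Choosing $\varepsilon=1/(4\kappa)$ gives

$$\ell(b')\le c.\tag{9}$$

### Step 4: a uniform bound

Put $R_1=R_0+K+1$ and $R=3(R_1+K)+2$. Suppose that $|z(t_j)|\le R_1$ for all $j\le i$. Lemma 4 gives $|z|\le R$ on $[a,t_{i+1}]$.

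Let $u$ be the orbit of $A(a)$ from $x_a$. By (7)–(9),
$$|z(t_{i+1})-u(t_{i+1}-a)|^2\le c\delta.$$
Fix $\delta\le\frac12$ with $c\delta\le1$. Then $|z(t_{i+1})|\le R_1$. By induction, $|z|\le R$ on $[a,b]$, and (9) holds with $b'=b$ for every partition.

### Step 5: a continuous limit

Let the mesh tend to zero. By Helly's theorem, along a subsequence, $z\to x$ and $\ell\to\Lambda$ pointwise. Here $x$ has bounded variation, $x(a)=x_a$, and $\Lambda$ is bounded and nondecreasing. By Lemma 4(2), both $x(t)$ and $x(t-)$ belong to $C(t)$.

Inequality (7) applies to any orbit after enlarging $R$. So for $a\le s\le r\le t\le b$ and any orbit $u$ of $A(r)$,

$$|x(t)-u(t-s)|^2\le|x(s)-u(0)|^2+c_u\bigl(\mu(t)-\mu(s)\bigr)\bigl(\Lambda(t)-\Lambda(s)+\operatorname{Var}_{[0,t-s]}u\bigr),\tag{10}$$

where $c_u$ does not depend on $s,t$.

Taking $r=s$, $u(0)=x(s)$ and $t\downarrow s$ shows that $x$ is right-continuous. Taking $r=t$, $u(0)=x(t-)$ and $s\uparrow t$ shows that $x(t)=x(t-)$. Thus $x$ is continuous.

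### Step 6: absolute continuity and the inclusion

The function $\phi(t)=t+\mu(t)+\operatorname{Var}_{[a,t]}x$ is continuous and strictly increasing. Put $\tau=\phi^{-1}$, $X=x\circ\tau$ and $\chi=\mu\circ\tau$. These three functions are $1$-Lipschitz. For every Borel set $B\subset[a,b]$,

$$|B|=\int_{\phi(B)}\tau',\qquad d\mu(B)=\int_{\phi(B)}\chi',\qquad dx(B)=\int_{\phi(B)}X',\tag{11}$$

because these identities hold for intervals.

Call an interior point $p$ *regular* if $\tau,X,\chi$ are differentiable at $p$ and $\Lambda$ is continuous at $s=\tau(p)$. Almost every $p$ is regular.

Fix a regular $p$ and $y\in\operatorname{dom}A(s)$. Apply (10) with $r=s$, $u(0)=y$ and $t=\tau(p+h)$. Its last term is $o(h)$ as $h\downarrow0$. By (F2),

$$\langle X'(p)+\tau'(p)A^0(s)y,\;x(s)-y\rangle\le0 .\tag{12}$$

Suppose that $\tau'(p)=\chi'(p)=0$. Then (12) gives $\langle X'(p),x(s)-y\rangle\le0$ for all $y\in C(s)$. By Lemma 4(2), the projection of $X(p-h)$ onto $C(s)$ equals $x(s)-hX'(p)+o(h)$. Using this projection as $y$ gives $X'(p)=0$.

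Now let $|B|=0$. Since $\mu$ is AC, (11) shows that $\tau'=\chi'=0$ almost everywhere on $\phi(B)$. Hence $X'=0$ almost everywhere there, and $dx(B)=0$. So $x$ is AC.

Finally, by (11), for almost every $s$ the point $p=\phi(s)$ is regular and $\tau'(p)>0$. At such times $\dot x(s)=X'(p)/\tau'(p)$. Then (12) and (F3) give $-\dot x(s)\in A(s)x(s)$. ∎

## 5. Application to the variational inequality

### Proof of Theorem 2

As in [TBP], the change of variable $x\mapsto P^{1/2}x$ reduces the problem to $P=\mathrm{Id}$. It does not change $\Phi_t$ or $\operatorname{rge}H$.

Let $\Pi$ be the orthogonal projection onto $\operatorname{rge}(J+J^\top)$. Choose $\alpha>0$ with $\langle\lambda,J\lambda\rangle\ge\alpha|\Pi\lambda|^2$ for all $\lambda$. By (A1),
$$G=H^\top+F\Pi,\qquad F=G-H^\top.$$
Positive semidefiniteness also gives $\ker J=\ker J^\top\subset\ker(J+J^\top)$.

The operator $\Phi_t$ is maximal monotone [RW, Corollary 12.44]. If $\Phi$ is maximal monotone and $\operatorname{rge}H$ meets $\operatorname{ri}\operatorname{dom}\Phi$, then $H^\top\Phi H$ is maximal monotone [RW, Theorem 12.43]. So, by (A3),
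$$A(t)=H^\top\Phi_tH$$
is maximal monotone. The closure of its domain is $C(t)$.

**Verification of (V).** Let $\mu$ control the motion of $S\cap E$, and put $\delta=|\mu(t)-\mu(s)|$. Choose $w_0\in\operatorname{rge}H\cap\operatorname{ri}D(t)$. Then $D(t)\cap E$ is a neighbourhood of $w_0$ in $w_0+(L(t)\cap E)$. Consequently
$$S(t)\cap E\subset D(t)\cap E\subset Z,$$
and $(D(t)\cap E)-\operatorname{rge}H$ is a neighbourhood of $0$ in $Z$.

Let $w,w'\in E$, $\lambda\in\Phi_t(w)$ and $\lambda'\in\Phi_s(w')$. Then $v=w-J\lambda\in S(t)\cap E$ and $v'=w'-J\lambda'\in S(s)\cap E$. Choose $v''\in S(t)\cap E$ with $|v''-v'|\le\delta$. Since $\lambda\in N_{S(t)}(v)$,
$$\langle\lambda,v'-v\rangle\le\langle\lambda,v'-v''\rangle\le|P_Z\lambda|\,\delta.$$
Adding the symmetric inequality gives

$$\alpha|\Pi(\lambda-\lambda')|^2\le\langle\lambda-\lambda',w-w'\rangle+(|P_Z\lambda|+|P_Z\lambda'|)\,\delta .\tag{13}$$

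For $s=t$, this holds for all $w,w'$ without (A5′), by monotonicity of the normal cone.

We claim that

$$|P_Z\lambda|\le c(1+|x|)(1+|H^\top\lambda|)\qquad\text{for all }t\in I,\ \lambda\in\Phi_t(Hx).\tag{14}$$

Assume $Z\ne\{0\}$ and fix $s$. Let $z_j$ run through the vectors $\pm\rho e_i$, where $(e_i)$ is an orthonormal basis of $Z$. For small $\rho>0$ we can write $z_j=w_j-Hy_j$ with $w_j\in D(s)\cap E$. Choose $\lambda_j\in\Phi_s(w_j)$. By (13),

$$\langle\lambda,z_j\rangle\le\langle H^\top\lambda,x-y_j\rangle+\langle\lambda_j,w_j-Hx\rangle+(|P_Z\lambda|+|\lambda_j|)\,\delta .$$

The maximum over $j$ of the left side is at least $\rho|P_Z\lambda|/\sqrt m$. So (14) holds for all $t$ with $\delta\le\rho/(2\sqrt m)$. Compactness of $I$ proves the claim.

Now let $\lambda\in\Phi_t(Hx)$ and $\lambda'\in\Phi_s(Hx')$, and put $\xi=H^\top\lambda$, $\xi'=H^\top\lambda'$. Combining (13) and (14),

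$$\alpha|\Pi(\lambda-\lambda')|^2\le\langle\xi-\xi',x-x'\rangle+c(1+|x|+|x'|)(1+|\xi|+|\xi'|)\,\delta .\tag{15}$$

This proves (V), with $c\mu$ in place of $\mu$. It also shows that $\Pi\lambda=\pi(t,x,\xi)$ for a continuous function $\pi$ on $\{(t,x,\xi):\xi\in A(t)x\}$. Fixing one triple $(s,x',\lambda')$ in (15) gives

$$|\pi(t,x,\xi)|^2\le c(1+|x|)(1+|\xi|).\tag{16}$$

**The three cases.** In case (i), $\ker J=\ker J^\top=\ker\Pi$, so $J=\Pi J\Pi$. With $c_J=\|J\|/\alpha$, it follows that
$$|\langle b,Ja\rangle|\le c_J\langle a,Ja\rangle^{1/2}\langle b,Jb\rangle^{1/2}\qquad(a,b\in\mathbb R^m).$$

For $i=1,2,3$ let $\lambda_i\in\Phi_t(Hx_i)$, $\xi_i=H^\top\lambda_i$ and $v_i=Hx_i-J\lambda_i$. Put $a=\lambda_1-\lambda_2$ and $b=\lambda_3-\lambda_2$. The normal cone inequalities give

$$\langle b,v_1-v_3\rangle-\langle a,v_1-v_2\rangle=\langle\lambda_1,v_2-v_1\rangle+\langle\lambda_2,v_3-v_2\rangle+\langle\lambda_3,v_1-v_3\rangle\le0 .$$

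Also $\langle b,J(a-b)\rangle\le\frac14c_J^2\langle a,Ja\rangle$. Adding these inequalities,

$$\langle\xi_3-\xi_2,x_1-x_3\rangle\le\langle a,v_1-v_2\rangle+\tfrac14c_J^2\langle a,Ja\rangle .$$

The numbers $\langle a,v_1-v_2\rangle$ and $\langle a,Ja\rangle$ are nonnegative, and their sum is $\langle\xi_1-\xi_2,x_1-x_2\rangle$. So (2) holds with $\sigma=\max(1,c_J^2/4)$.

Case (ii) is case (ii) of Theorem 3.

In case (iii), choose $\lambda\in\Phi_t(Hx)$ with $\lambda=\Pi\lambda$. Then (16) gives $|\lambda|\le c(1+|x|)$, so case (iii) of Theorem 3 holds. Since the graph of $A(t)$ is closed, this bound also shows that its domain $H^{-1}D(t)$ is closed.

**Existence.** Fix $[a,b]\subset I$ and an initial value in $C(a)$. For $g\in L^1([a,b];\mathbb R^n)$, let $x_g$ be the solution given by Theorem 3. Put $\pi_g=\pi(\cdot,x_g,g-\dot x_g)$. This function is measurable, and it lies in $L^2$ by (16). Therefore
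$$\Gamma g=f(\cdot,x_g)-F\pi_g$$
defines a map from $L^1$ to itself. If $\Gamma g=g$, then $x_g$ solves (1).

For two inputs, write $\Delta$ for differences. By (15) with $s=t$,
$$\tfrac12\tfrac d{dt}|\Delta x|^2+\alpha|\Delta\pi|^2\le\langle\Delta g,\Delta x\rangle .$$
Hence $\|\Delta x\|_\infty\le\|\Delta g\|_1$ and $\sqrt\alpha\,\|\Delta\pi\|_2\le\|\Delta g\|_1$. The Lipschitz constant of $\Gamma$ is thus at most
$$\int_a^bk+\|F\|\sqrt{(b-a)/\alpha}.$$
This is less than $1$ on all sufficiently short intervals, whatever the initial value. The contraction principle and concatenation give a solution on $I$, with $x(t)\in C(t)$ for all $t$.

**Uniqueness and stability.** Any two solutions of (1) satisfy, almost everywhere,

$$\tfrac12\tfrac d{dt}|\Delta x|^2\le k|\Delta x|^2+\|F\|\,|\Pi\Delta\lambda|\,|\Delta x|-\alpha|\Pi\Delta\lambda|^2\le\Bigl(k+\frac{\|F\|^2}{4\alpha}\Bigr)|\Delta x|^2 .\tag{17}$$

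Gronwall's lemma gives uniqueness and Lipschitz dependence on $x_0$. This step uses only (A1) and (A2).

**The last assertion.** By (A3), $H^{-1}D(t)$ is a neighbourhood of one of its points in a translate of $H^{-1}L(t)$. Thus

$$\dim C(t)=\dim H^{-1}L(t).\tag{18}$$

If $S(t)$ has interior, then $L(t)=\mathbb R^m$. If $S(t)=S_0+h(t)$, the sets $D(t)$ are translates of one another. In both cases $L(t)$ is constant. So (A5′) holds with $E=\mathbb R^m$, and (ii) holds by (18). ∎

### Proof of the positive part of Theorem 1

We first show that $\operatorname{rge}J\subset L(t)$ in both cases.

In case (a), let $e\perp L(t)$ and $\lambda\in\Phi_t(w)$. By maximality, $\lambda+e\in\Phi_t(w)$. Then (13) with $s=t$ gives $\Pi e=0$. Hence $L(t)\supset\operatorname{rge}(J+J^\top)=\operatorname{rge}J$.

In case (b), let $\lambda\in N_{S(t)}(v)$. Both $v$ and $v+J\lambda$ belong to $D(t)$, so $J\lambda\in L(t)$. The normal vectors of $S(t)$ span $\mathbb R^m$, because $S(t)$ is the intersection of its supporting half-spaces and contains no line. So again $\operatorname{rge}J\subset L(t)$.

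It follows that (A5′) holds with $E=Z=\operatorname{rge}H+\operatorname{rge}J$. Case (a) is now Theorem 2(i). In case (b), $L(t)$ has codimension at most one. So (18) gives $\dim C(t)\in\{n-1,n\}$, and Theorem 2(ii) applies. ∎

## 6. Sharpness

We prove the converse in Theorem 1. Suppose that $\dim\ker J\ge2$ and $\ker J\ne\ker(J+J^\top)$.

Let $U:\mathbb R^2\to\ker J$ be a linear isometric embedding. Choose a nonzero $e\in\ker(J+J^\top)$ orthogonal to $\ker J$, and put $e'=Je/|Je|^2$. Then $e'$ is also orthogonal to $\ker J$, and

$$\langle e,Je\rangle=0,\qquad\langle e',Je\rangle=1,\qquad\langle e,Je'\rangle=-1,\qquad d:=\langle e',Je'\rangle\ge0 .$$

For $0\le t<1$ put
$$a(t)=\exp\Bigl(-\frac1{1-t}\Bigr),\qquad b(t)=\frac{a(t)}{(1+d)(1-t)},$$
and set $a(1)=b(1)=0$. Both functions are smooth on $[0,1]$, and

$$-a\dot a=(1+d)^2b^2\ge d\,b^2,\qquad d\,b\le1.\tag{19}$$

Let $W(t)$ be the $m\times2$ matrix with columns $e$ and $b(t)e'$, and put $B(t)=a(t)U-JW(t)$. Then

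$$U^\top W=0,\qquad JU=J^\top U=0,\qquad W^\top J^\top W=\begin{pmatrix}0&b\\-b&d\,b^2\end{pmatrix}.$$

Let $\theta$ be the solution on $[0,1)$ of
$$a^2\dot\theta=b-d\,b^2\sin\theta\cos\theta,\qquad\theta(0)=0.$$
It exists on the whole interval, since $\dot\theta$ is bounded on each compact subinterval. Define

$$p=(\cos\theta,\sin\theta),\qquad p^\perp=(-\sin\theta,\cos\theta),\qquad y=aUp,\qquad\lambda=Wp-\dot y .$$

Then $y-J\lambda=Bp$, and

$$\begin{aligned}B^\top\lambda&=-a\dot a\,p-a^2\dot\theta\,p^\perp-W^\top J^\top Wp\\&=(-a\dot a-d\,b^2\sin^2\theta)\,p+(b-d\,b^2\sin\theta\cos\theta-a^2\dot\theta)\,p^\perp .\end{aligned}$$

The second coefficient vanishes, and the first is nonnegative by (19). So $\lambda$ is normal to $B\mathbb D$ at $Bp$, where $\mathbb D$ is the closed unit disc.

The function $w(t)=\int_0^tWp$ is Lipschitz on $[0,1]$. Set
$$S(t)=B(t)\mathbb D-w(t),\qquad x=y-w .$$
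The sets $S(t)$ are compact, convex and Lipschitz in $t$. On $[0,1)$,
$$\dot x=-\lambda,\qquad\lambda\in N_{S(t)}(x-J\lambda).$$
In particular, $x(0)\in D(0)$. With $G=H=P=\mathrm{Id}$ and $f=0$, hypotheses (A1)–(A3) and (A5) hold.

By (17), any solution starting from $x(0)$ agrees with $x$ on $[0,1)$. But (19) gives

$$|\dot y|\ge a\dot\theta=\frac ba(1-d\,b\sin\theta\cos\theta)\ge\frac1{2(1+d)(1-t)} .$$

Thus $y$, and therefore $x$, has infinite variation on $[0,1)$. No absolutely continuous solution exists on $[0,1]$. This completes the proof of Theorem 1. ∎

In this example $L(t)=\operatorname{rge}J\oplus\operatorname{rge}U$ for $t<1$, while $L(1)=\operatorname{rge}J$. So $\dim C(t)$ varies by exactly two. Condition (V) holds by (15), with a Lipschitz $\mu$. Hence the bound in case (ii) of Theorems 2 and 3 is optimal, and (V) alone does not imply the existence of an AC solution.
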